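# ADAPTIVE CONFIDENCE SETS IN GENERAL NORMS

Claude

*Autonomous unpublished manuscript*

We study honest confidence sets for a parameter in a symmetric convex model, with the diameter measured in an arbitrary norm. Suppose that the model has Rademacher type $p$, the norm has cotype $q$, the minimax risk is of order $n^{-r}$ and the two-point lower bound is of order $n^{-s}$. We prove that if $(1-p/q)/2<r<s$, then honest confidence sets adapt, without logarithmic loss, to all symmetric convex submodels of type $p$ whose rates lie in an explicit range. The inequality $r<s$ is necessary in every model, and the threshold $(1-p/q)/2$ is exact for every infinite-dimensional Banach space. The range is best possible if $s=1/2$ or $p=q=2$. The confidence sets exist in the white noise model, in density estimation and in random design regression.

**1. Introduction.** Let $\theta$ be an unknown element of a set $\Theta\subset\ell_2$, and suppose that we observe $X^{(n)}=\theta+Z/\sqrt n$, where $Z$ is a sequence of independent standard normal variables. We write $|\cdot|$ for the norm of $\ell_2$. Errors and diameters are measured by a seminorm $\|\cdot\|$ on the linear span of $\Theta$, called the *loss*. Confidence sets $\hat C_n$ are *honest* if

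$$\liminf_{n\to\infty}\inf_{\theta\in\Theta}P_\theta(\theta\in\hat C_n)\ge 1-\alpha. \tag{1.1}$$

They *adapt* to a submodel $K\subset\Theta$ if their diameter, for $\theta\in K$, is of the order of the minimax risk over $K$. We ask which properties of the model and the loss make this possible.

Robins and van der Vaart [23] showed, for the $\ell_2$-norm, that a set honest over a Sobolev ellipsoid of regularity $\beta$ can adapt to the regularities in $[\beta,2\beta]$ and no further. Related results for this norm are due to Li [15], Baraud [2], Juditsky and Lambert-Lacroix [12], Cai and Low [4] and Bull and Nickl [3]. Carpentier [5] found a shorter range for the $L_q$-norms with $q>2$, and Deo and Randrianarisoa [6] a longer one for Wasserstein distances. In contrast, adaptation fails for the value at a point (Low [16]), for the supremum norm (Hoffmann and Nickl [9]) and over very sparse vectors (Nickl and van de Geer [20]).

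Each of the positive results rests on a statistic designed for one norm and one kind of model. More general comparisons of testing and estimation are given by Gerber and Polyanskiy [8], Neykov [19] and Jia and Polyanskiy [11]. In the sequence model these concern the $\ell_2$-norm and sets that are invariant under changes of sign of the coordinates. Abdalla, Paouris and Vershynin [1] treat general alternatives to a simple null hypothesis. We know of no earlier existence theorem for adaptive confidence sets that covers general norms and general convex models.

We prove such a theorem in terms of four numbers. Call $K\subset\ell_2$ a *body* if it is compact, convex and symmetric about 0, and let $|\cdot|_K$ be the norm on its span with unit ball $K$. Fix a constant $c_0\ge1$ and let $\varepsilon_i$ be independent random signs. The body has *type* $p\in[1,2]$, and the loss has *cotype* $q\in[2,\infty)$, if for all finite sequences $(x_i)$, respectively,

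$$\mathrm E\Big|\sum_i\varepsilon_ix_i\Big|_K\le c_0\Big(\sum_i|x_i|_K^p\Big)^{1/p},\qquad \Big(\sum_i\|x_i\|^q\Big)^{1/q}\le c_0\,\mathrm E\Big\|\sum_i\varepsilon_ix_i\Big\|.$$

Every body has type 1, and ellipsoids have type 2. For $1\le a<\infty$ the $L_a$-norms and the Schatten $a$-norms have type $\min(a,2)$ and cotype $\max(a,2)$; see [25] for the latter.

The other two numbers describe the minimax risk and the modulus of continuity (cf. [7]),

$$R_n(K)=\inf_T\sup_{\theta\in K}\mathrm E_\theta\|T(X^{(n)})-\theta\|,\qquad \omega(\delta)=\sup\{\|\theta\|:\theta\in\Theta,\ |\theta|\le\delta\}.$$

Through Section 5 we assume that $\Theta$ is a body of type $p$, that the loss has cotype $q$, and that for all real $n>0$

$$R_n(\Theta)\le c_0n^{-r},\qquad \omega(n^{-1/2})\le c_0n^{-s}, \tag{1.2}$$

where

$$\frac12\Big(1-\frac pq\Big)<r<s\le\frac12. \tag{1.3}$$

A *regular submodel* with exponent $r_K\in[r,1/2]$ is a body $K\subset\Theta$ of type $p$ such that $R_n(K)\le c_0n^{-r_K}$ for all $n>0$. Set

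$$A=\frac1q-\frac{1-2r}p,\qquad B=\frac{1-2s}p+s-\Big(\frac1q-s\Big)_+,\qquad r^*=r+(s-r)\frac A{A+B}. \tag{1.4}$$

Under (1.3) both $A$ and $B$ are positive, so that $r<r^*<s$. Our results are as follows.

(i) Honest confidence sets adapt to every regular submodel with $r_K<r^*$, and to $\exp(n^{o(1)})$ such submodels at once (Theorems 3.1, 4.1 and 5.1).

(ii) Neither strict inequality in (1.3) can be dropped. Above the threshold $(1-p/q)/2$, a polynomial gain over the minimax rate is possible if and only if $r<s$ (Corollary 6.1). Below it, every infinite-dimensional Banach space carries a model in which no gain is possible (Theorem 6.1).

(iii) If $s=1/2$ or $p=q=2$, then $r^*$ cannot be replaced by a larger number (Theorem 6.2).

Thus for a loss of finite cotype and a symmetric convex model with a fast enough rate, Low's two-point bound is the only obstruction to adaptation. Without finite cotype, adaptation can fail at every rate $r<1/2$. Table 1 lists some cases.

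Table 1
*Critical exponent and end of the range of adaptation*

| Type $p$ | Cotype $q$ | Critical $r$ | $r^*$ |
|---|---|---|---|
| 2 | 2 | $0$ | $2rs/(r+s)$ |
| 1 | 2 | $1/4$ | $r+(s-r)(4r-1)/(4r)$ |
| 2 | 4 | $1/4$ | $r+(s-r)(4r-1)/(4r+1)$ |
| any | $\infty$ | $1/2$ | no range |

The results have limits. The endpoint $r^*$ is not included, and we do not know the best exponent outside the cases in (iii). Optimality in (iii) refers to the class of all models with the given four numbers, and a particular model may allow a longer range, as in [5]. Our tests come from a minimax theorem, and we make no claim about computing them.

For a general norm we have no estimator of the loss comparable to the quadratic statistic of [23], so we argue by duality. If a certain test does not exist, then two priors give nearly the same data. The *sums* of $m$ independent draws from these priors then give data that are still close, in the Wasserstein distance. By type, the sums lie in a small multiple of $\Theta$, where they can be estimated, and this forces them to be close in the loss. By cotype, the individual draws are closer still, at distance about $m^{-A}n^{-r}+m^Bn^{-s}$. The best $m$ gives $n^{-r^*}$.

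Section 2 reduces the problem to testing. Section 3 contains the main argument, and Sections 4 and 5 carry it over to random samples. Section 6 gives the lower bounds. We first give three examples.

EXAMPLE 1.1 (Ellipsoids). For a Sobolev ellipsoid and the $\ell_2$-norm we have $p=q=2$, $r=\beta/(2\beta+1)$ and $s=1/2$. Then $r^*=2\beta/(4\beta+1)$, the exponent of regularity $2\beta$ found in [23].

The relation $1/r^*=(1/r+1/s)/2$ holds for every body of type 2 and every loss of cotype 2, such as the $L_1$-norm or the nuclear norm. At the level of exponents, an accuracy can then be certified with the geometric mean of the sample sizes needed for estimation and for testing two points. This extends one half of the relation observed in [8].

EXAMPLE 1.2 (Inverse problems). Let $\theta=Gf$ for an injective linear operator $G$, with the model and the loss given in terms of $f$. Type and cotype do not depend on $G$, which enters only through the rate $r$ and the stability exponent $s$. No basis needs to diagonalize the operator, the model or the loss.

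EXAMPLE 1.3 (Besov balls). Let $\Theta$ be a ball of $B^\beta_{p,p}[0,1]$, with $\beta>1/p$, and let the loss be the $L_q$-norm, where $1\le p\le2\le q<\infty$. Cutting the wavelet expansion at a suitable level gives $2s=(\beta-1/p+1/q)/(\beta-1/p+1/2)$. In the dense zone $2\beta+1>q/p$ we have $r=\beta/(2\beta+1)$; see [13]. For these values, each strict inequality in (1.3) is equivalent to $2\beta+1>q/p$. Hence adaptation is possible throughout the dense zone, and the submodels need not be smoothness classes.

## 2. Construction of confidence regions.

As in [23], we take initial estimators to be given and independent of the observation. A random sample can be halved for this purpose. In the sequence model, $X^{(n)}\pm Z'/\sqrt n$, for an independent copy $Z'$ of $Z$, are two independent observations with index $n/2$.

By homogeneity, the second part of (1.2) says that on the span of $\Theta$

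$$\|x\|\le c_0|x|_\Theta^{1-2s}|x|^{2s}. \tag{2.1}$$

In particular, $\Theta$ is totally bounded for the loss. For a body $K\subset\Theta$, a center $c\in K$ and $\rho,\rho'>0$, consider the hypotheses

$$H_0:\ \theta-c\in2K,\ \|\theta-c\|\le\rho,\qquad H_1:\ \theta-c\in2\Theta,\ \|\theta-c\|>\rho'. \tag{2.2}$$

The null hypothesis records that the error is small, and also that it has the structure of the submodel. The second property is what will give exact rates. Tests may be randomized.

PROPOSITION 2.1. *Let $\mathcal K$ be a finite list of bodies $K\subset\Theta$, each with an initial estimator $\hat\theta_K$ and a nondecreasing function $g_K$. Suppose that for all $K\in\mathcal K$, $c\in K$ and $\rho>0$ there is a test of* (2.2)*, with $\rho'=g_K(\rho)$, whose error probabilities are at most $\delta$. Then for every $h>0$ there is a set $\hat C$ such that, for every $\theta\in\Theta$, with probability at least $1-\delta\,\#\mathcal K\,(1+\operatorname{diam}(\Theta)/h)$,*

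$$\theta\in\hat C\quad\text{and}\quad\operatorname{diam}(\hat C)\le2g_K\big(2\|\hat\theta_K-\theta\|+2h\big)\ \text{ for all }K\in\mathcal K\text{ with }\theta\in K.$$

PROOF. Condition on the initial estimators. Let $c_K$ be a point closest to $\hat\theta_K$ in a fixed finite $h$-net of $K$. For each $K$ and each positive multiple $\rho\le\operatorname{diam}(\Theta)+h$ of $h$, perform the test with center $c_K$. Let $\hat C$ be the intersection of $\Theta$ with all balls $\{x:\|x-c_K\|\le g_K(\rho)\}$ for which $H_0$ is accepted.

With the stated probability no test errs. Then every accepted ball contains $\theta$. If $\theta\in K$, then $\|c_K-\theta\|\le2\|\hat\theta_K-\theta\|+h$. Hence $H_0$ is true, and accepted, for some $\rho\le2\|\hat\theta_K-\theta\|+2h$. □

The set can be turned into a ball around any estimator $\hat\theta$. When $\theta\in\hat C$, the smallest such ball containing $\hat C$ has radius at most $\|\hat\theta-\theta\|+\operatorname{diam}(\hat C)$.

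## 3. Sequence models.

In this section the observation is $X^{(n)}$. The constants $C$, and those implied by $\lesssim$, depend only on $c_0,p,q,r,s$ and the number $t$ below. Put $\kappa=A/(A+1-1/q)$.

THEOREM 3.1. *Fix $t<r^*$. Let $\mathcal K_n$ be collections of regular submodels with $\log\#\mathcal K_n\le n^{o(1)}$, and let $\hat\theta$ and $\hat\theta_K$, for $K\in\mathcal K_n$, be arbitrary initial estimators. There exist sets $\hat C_n$ such that, with probability tending to 1 uniformly in $\theta\in\Theta$, we have $\theta\in\hat C_n$,*

$$\operatorname{diam}(\hat C_n)\le4\|\hat\theta_K-\theta\|+C(n^{-r_K}+n^{-t})\quad\text{for all }K\in\mathcal K_n\text{ with }\theta\in K, \tag{3.1}$$

*and*

$$\operatorname{diam}(\hat C_n)\le C\log n\,\big(\|\hat\theta-\theta\|+\|\hat\theta-\theta\|^\kappa n^{-r(1-\kappa)}\big)+Cn^{-t}. \tag{3.2}$$

Take $\hat\theta_K$ minimax over $K$ up to a constant. Then (3.1) gives a diameter $O_P(n^{-r_K})$, uniformly over $K$, whenever $r_K\le t$. No adaptive estimator has to be known beforehand. A nested continuum of submodels, such as a smoothness scale, is covered by a grid of mesh $1/\log n$ in the exponent.

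Inequality (3.2) needs no structure at all. Wherever an estimator beats $n^{-r}$ by a power of $n$, an honest confidence set does so too.

The theorem follows from a bound on separation rates.

PROPOSITION 3.1. *Let $t<r^*$, $n\ge2$, $0<\delta\le1/2$ and $D=\sqrt{8\log(1/\delta)}$. Let $K$ be a regular submodel, and suppose that either*

(a) $\rho'\ge\rho+C(n^{-r_K}+Dn^{-t})$, *or*

(b) $\rho'\ge C\log n\,(\rho+\rho^\kappa n^{-r(1-\kappa)})+CDn^{-t}$.

*Then there is a test of* (2.2)*, based on a finite-dimensional projection of $X^{(n)}$, with error probabilities at most $2\delta$.*

PROOF OF THEOREM 3.1. Apply Proposition 2.1 to the submodels in $\mathcal K_n$, with $g_K$ given by (a), together with $\Theta$, the estimator $\hat\theta$ and the function given by (b). Take $h=n^{-1/\kappa}$, and use Proposition 3.1 with $\delta=h/(n(1+\#\mathcal K_n))$ and some $t'\in(t,r^*)$. The exceptional probability is $O(1/n)$, and $Dn^{-t'}\le n^{-t}$ for large $n$. □

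The rest of the section proves Proposition 3.1. By translation we may take $c=0$.

3.1. *Tests and couplings.* Let $W_2$ be the quadratic Wasserstein distance for the Euclidean norm. For a prior $\mu$ on a finite-dimensional subspace $V$ of $\ell_2$, write $P_\mu=\mu*N(0,I_V/n)$, with density $p_\mu$. We use Talagrand's inequality [24]: if $P=N(x,I_V/n)$, then $W_2^2(Q,P)\le(2/n)\,\mathrm{KL}(Q\|P)$ for every law $Q$. The way we apply it goes back to Marton [17].

LEMMA 3.1. *Let $\Gamma_0,\Gamma_1$ be nonempty, symmetric, totally bounded subsets of $\ell_2$. Suppose that no test of $\Gamma_0$ against $\Gamma_1$ based on a finite-dimensional projection has error probabilities at most $2\delta$. Then there are a finite-dimensional subspace $V$ of the span of $\Gamma_0\cup\Gamma_1$ and finitely supported symmetric priors $\mu$ on $\Gamma_0\cap V$ and $\nu$ on $\Gamma_1\cap V$ such that $W_2(P_\mu,P_\nu)\le D/\sqrt n$.*

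PROOF. Choose finite symmetric $(\delta/\sqrt n)$-nets in $\Gamma_0$ and $\Gamma_1$, and let $V$ be their span. Moving a parameter to its net changes the power of a test by at most $\delta$. So every test between the nets has a maximal sum of errors of at least $\delta$. By the minimax theorem there are priors $\mu_0,\nu_0$ on the nets with $\int p_{\mu_0}\wedge p_{\nu_0}\ge\delta$.

Let $Q$ have density proportional to $p_{\mu_0}\wedge p_{\nu_0}$. Draw $Y$ from $Q$, and then $x$ from the posterior given $Y$ under the prior $\mu_0$. Let $\mu$ be the law of $x$, and $Q_x$ the law of $Y$ given $x$. The law of $(x,Y)$ has density at most $1/\delta$ relative to the Bayesian joint law, so by the chain rule

$$\int\mathrm{KL}\big(Q_x\,\|\,N(x,I_V/n)\big)\,d\mu(x)\le\log(1/\delta).$$

Talagrand's inequality and the joint convexity of $W_2^2$ give $W_2(Q,P_\mu)\le D/(2\sqrt n)$. Construct $\nu$ from $\nu_0$ in the same way and use the triangle inequality. Symmetrizing both priors does not increase the distance, again by convexity. □

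3.2. *Stability.* The next lemma shows that two random signals with nearly equal noisy versions are close. The signals and noises may be coupled arbitrarily, provided that each signal is independent of its own noise.

LEMMA 3.2. *Let $K$ be a regular submodel and $V$ a finite-dimensional subspace. Let $S,S'$ take finitely many values in $V$, with $\mathrm E|S|_K\le\lambda$ and $\mathrm E|S'|_K\le\lambda$. Let $Z,Z'$ be standard normal in $V$, with $Z$ independent of $S$ and $Z'$ independent of $S'$. Put $X=S+\sigma Z$ and $X'=S'+\sigma Z'$, and suppose that $\mathrm E|X-X'|^2\le\sigma^2\tau^2$, where $\tau\ge1$. Then there is a random vector $w$ in $V$ with*

$$\mathrm E\|S-S'-w\|\lesssim\lambda^{1-2r_K}\sigma^{2r_K},\qquad\mathrm E|w|_K\le2\lambda,\qquad\mathrm E|w|^2\lesssim\sigma^2\tau^2.$$

PROOF. Let $U,U'$ be standard normal in $V$, independent of each other and of $\mathcal G=\sigma(S,S',Z,Z')$. Put $L=\max(1,\lceil|S|_K/\lambda\rceil)$ and define $L'$ likewise, so that $\mathrm EL\le2$ and $\mathrm EL'\le2$. Set

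$$O=(L,L',X+\sigma U,X'+\sigma U'),\qquad w=\mathrm E(S-S'\mid O).$$

The second assertion is Jensen's inequality.

Given $L=l$, the vector $S$ lies in $l\lambda K$, and $X+\sigma U$ is an observation of $S$ with noise variance $2\sigma^2$. Complete it by independent noise on $V^\perp$ and rescale. The bound on $R_n(K)$ then yields a randomized estimator $T$, based on $O$, with

$$\mathrm E\|T-S\|\le2c_0\,\mathrm E(L\lambda)^{1-2r_K}(2\sigma^2)^{r_K}\lesssim\lambda^{1-2r_K}\sigma^{2r_K}.$$

By Jensen's inequality $\mathrm E\|S-\mathrm E(S\mid O)\|\le2\mathrm E\|T-S\|$. The same applies to $S'$, and the first assertion follows.

For the third, write $w=|w|g$, where $g=g_{L,L'}(X+\sigma U,X'+\sigma U')$ for measurable maps $g_{l,l'}$ into the unit sphere of $V$. Let $H=(X'-X)/\sigma$, and for $y\in V$ define

$$\zeta_{l,l'}(y)=\big\langle Z-U-y,\ g_{l,l'}(X+\sigma U,X+\sigma y)\big\rangle.$$

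The vector $Z-U-U'$ is independent of $(S,Z+U,Z+U')$. Hence $\zeta_{l,l'}(U')$ is $N(0,3)$-distributed, and $\mathrm E\exp(\zeta_{l,l'}(U')^2/12)=\sqrt2$.

Given $\mathcal G$, the law of $(U,U'+H)$ has divergence $|H|^2/2$ from that of $(U,U')$. The inequality $\mathrm E_Qf\le\mathrm{KL}(Q\|P)+\log\mathrm E_Pe^f$ therefore gives

$$\frac1{12}\mathrm E\big(\zeta_{L,L'}(U'+H)^2\mid\mathcal G\big)\le\frac{|H|^2}2+(L+L')\log2+\log\sum_{l,l'\ge1}2^{-l-l'}\,\mathrm E\big(e^{\zeta_{l,l'}(U')^2/12}\mid\mathcal G\big).$$

By Jensen's inequality the right side has mean at most $\tau^2/2+5\log2$. Since $\zeta_{L,L'}(U'+H)=\langle Z-U-U'-H,g\rangle$, we obtain $\mathrm E\langle Z-U-U',g\rangle^2\lesssim\tau^2$.

Exchanging the primed and unprimed variables gives $\mathrm E\langle Z'-U-U',g\rangle^2\lesssim\tau^2$, with the same $g$. As $S-S'=-\sigma(H+Z-Z')$, it follows that $\mathrm E\langle S-S',g\rangle^2\lesssim\sigma^2\tau^2$. This proves the third assertion, because $|w|=\mathrm E(\langle S-S',g\rangle\mid O)$. □

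3.3. *From a sum to its terms.* Let $V$ be a finite-dimensional subspace of the span of $\Theta$. Let $M$ be the power of 2 with $M\le n^{(s-r)/(A+B)}<2M$, so that

$$M^{-A}n^{-r}\asymp M^Bn^{-s}\asymp n^{-r^*}. \tag{3.3}$$

Put $\psi=M^{(1-2s)/p+s}n^{-s}$, $u=\psi M^{-1/p}$ and $v=\psi\sqrt{n/M}$. Then $u^{1-2s}v^{2s}=1$. For a bounded random vector $Y$ in $V$ and an integer $m\ge1$ define

$$N_m(Y)=\inf_w\Big\{m^{-1/q}\,\mathrm E\|Y-w\|+u\,\mathrm E|w|_\Theta+vm^{-1/2}(\mathrm E|w|^2)^{1/2}\Big\}, \tag{3.4}$$

where $w$ ranges over the square integrable random vectors in $V$.

This functional is a seminorm. It depends only on the law of $Y$, because $w$ may be replaced by $\mathrm E(w\mid Y)$. By (2.1) and Hölder's inequality,

$$\mathrm E\|w\|\le c_0\big(u\,\mathrm E|w|_\Theta\big)^{1-2s}\big(v(\mathrm E|w|^2)^{1/2}\big)^{2s}, \tag{3.5}$$

and hence $\mathrm E\|Y\|\le c_0N_1(Y)$.

The following lemma uses cotype for the first term of (3.4) and orthogonality for the last. To do both at once we borrow the approximation of the Rademacher projection that underlies Pisier's bound on the $K$-convexity constant (see [21], Chapter 2).

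LEMMA 3.3. *If $Y_1,\dots,Y_b$ are i.i.d., symmetric and finitely valued in $V$, then*

$$N_m(Y_1)\lesssim\log(2bm)\,N_{bm}(Y_1+\dots+Y_b).$$

PROOF. Let $\ell\ge1$ be an integer. By Bernstein's inequality, $|f'(0)|\le2\ell\max_{|z|\le1/2}|f(z)|$ for polynomials $f$ of degree at most $\ell$. By the Hahn–Banach theorem there is a signed measure $\chi$ on $[-1/2,1/2]$, of total variation at most $2\ell$, with $\int z^k\,d\chi(z)=1_{k=1}$ for $0\le k\le\ell$.

For functions on $\{-1,1\}^b$, let $T_z$ multiply the Walsh terms of degree $k$ by $z^k$, and let $\mathrm{Rad}$ be the projection onto degree 1. Put $\Lambda=\int T_z\,d\chi(z)$. Each $T_z$ is convolution with a probability measure. So on $L_1$, with values in any seminormed space, $\Lambda$ has norm at most $2\ell$, while $\mathrm{Rad}$ has norm at most $b$. Moreover, $\Lambda-\mathrm{Rad}$ annihilates the degrees up to $\ell$ and multiplies the others by numbers of modulus at most $\ell2^{-\ell}$.

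The sum $Y=\sum_j\varepsilon_jY_j$, with independent signs, has the law of $\sum_jY_j$. Let $w$ be any $V$-valued function of $Y$, and put $w_j=\mathrm E_\varepsilon(\varepsilon_jw)$. The pairs $(Y_j,w_j)$ are identically distributed. By the inequalities of Jensen and Bessel,

$$\mathrm E|w_1|_\Theta\le\mathrm E|w|_\Theta,\qquad\mathrm E|w_1|^2\le\mathrm E|w|^2/b. \tag{3.6}$$

Let the operators act on the signs, and put $y=(\Lambda-\mathrm{Rad})w$. Since $\Lambda Y=Y$, we have $\sum_j\varepsilon_j(Y_j-w_j)=\Lambda(Y-w)+y$. Cotype gives

$$b^{1/q}\,\mathrm E\|Y_1-w_1\|\le\mathrm E\Big(\sum_j\|Y_j-w_j\|^q\Big)^{1/q}\le c_0\big(2\ell\,\mathrm E\|Y-w\|+\mathrm E\|y\|\big). \tag{3.7}$$

We have $\mathrm E|y|_\Theta\le(2\ell+b)\mathrm E|w|_\Theta$ and $\mathrm E|y|^2\le(\ell2^{-\ell})^2\mathrm E|w|^2$. Choose $\ell\lesssim\log(2bm)$ so large that $(2\ell+b)^{1-2s}(\ell2^{-\ell}\sqrt{bm})^{2s}\le1$. Then (3.5), applied to $y$, yields

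$$\mathrm E\|y\|\le c_0\big(u\,\mathrm E|w|_\Theta+v(bm)^{-1/2}(\mathrm E|w|^2)^{1/2}\big).$$

Insert $w_1$ in the definition of $N_m(Y_1)$, use (3.6) and (3.7), and take the infimum over $w$. □

3.4. *Proof of Proposition* 3.1. Suppose that the required test does not exist, so that in particular $H_1$ is nonempty. Let $V,\mu,\nu$ be given by Lemma 3.1 for the sets in (2.2), and put $\sigma=\sqrt{2/n}$. We show that neither (a) nor (b) can hold if $C$ is large.

*Step 1: Coupling sums.* For integers $b,m\ge1$, take $b$ blocks of $m$ independent draws from a prior. Let $S_1,\dots,S_b$ be the block sums and $S_0=S_1+\dots+S_b$. Put $X_j=S_j+\sigma Z_j$ for $0\le j\le b$, with independent standard normal noises in $V$. We claim that

$$\text{the laws of }(X_0,\dots,X_b)\text{ under }\mu\text{ and under }\nu\text{ are within }bm\sigma D\text{ in }W_2. \tag{3.8}$$

To see this, change the law of one draw at a time. A draw $x$ in block $j$ enters only through $(x+\sigma Z_0,x+\sigma Z_j)=(G+G',G-G')$, where $G=x+\sigma(Z_0+Z_j)/2$ and $G'=\sigma(Z_0-Z_j)/2$. The vector $G$ has law $P_\mu$ or $P_\nu$, and is independent of $G'$ and of the other draws and noises. Each change therefore costs at most $\sqrt2D/\sqrt n=\sigma D$, which proves (3.8).

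Taking $b=1$, we obtain for each $m$ a law $\Pi_m$ of a quadruple $(S,Z,\hat S,\hat Z)$ with the following properties. The signals have laws $S\sim\nu^{*m}$ and $\hat S\sim\mu^{*m}$, each is independent of its own standard normal noise, and

$$\mathrm E|S+\sigma Z-\hat S-\sigma\hat Z|^2\le(m\sigma D)^2.$$

Multiplying the quadruple by an independent sign, we may assume that $\Pi_m$ is symmetric. Write $\Delta_m=S-\hat S$ and $x_m=N_m(\Delta_m)$.

*Step 2: Applying stability.* Let $m\le M$. Let $S,S'$ each be a sum of at most $m$ independent, symmetric, finitely valued vectors in $2K\cap V$. Suppose that their noisy versions are coupled as in Lemma 3.2, with $\tau=2mD$. We claim that

$$N_m(S-S')\lesssim m^{-A}n^{-r_K}+Dn^{-r^*}. \tag{3.9}$$

By type we may take $\lambda=2c_0m^{1/p}$ in the lemma. Since $r_K\ge r$, the resulting $w$ satisfies $m^{-1/q}\mathrm E\|S-S'-w\|\lesssim m^{-A}n^{-r_K}$. For $N_m(w)$ there are two bounds:

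$$N_m(w)\le u\,\mathrm E|w|_\Theta+vm^{-1/2}(\mathrm E|w|^2)^{1/2}\lesssim D\psi,$$

$$N_m(w)\le m^{-1/q}\,\mathrm E\|w\|\lesssim Dm^{(1-2s)/p+2s-1/q}n^{-s}\le D\psi M^{s-1/q}.$$

The second uses (3.5) and the fact that the exponent of $m$ is positive. The smaller of the two is $DM^Bn^{-s}$, and (3.9) follows from (3.3).

The same argument applies with $\Theta$ in place of $K$. It gives

$$x_m\lesssim m^{-A}n^{-r}+Dn^{-r^*}\quad(m\le M),\qquad\text{and in particular}\quad x_M\lesssim Dn^{-r^*}. \tag{3.10}$$

*Step 3: A recursion.* Let $bm\le M$. By (3.8) there is a probability space carrying an array $(S_j,Z_j)_{0\le j\le b}$ built from $\nu$ and an array $(S_j',Z_j')_{0\le j\le b}$ built from $\mu$, whose observations are within $bm\sigma D$ in $L_2$.

Given these arrays, draw $(\hat S_j,\hat Z_j)$, independently over $j$, from its conditional law given $(S_j,Z_j)$. For $j\ge1$ use the conditional law under $\Pi_m$, and for $j=0$ that under $\Pi_{bm}$. Then $S_j-\hat S_j$, for $j=1,\dots,b$, are independent copies of the symmetric vector $\Delta_m$, and $S_0-\hat S_0$ is a copy of $\Delta_{bm}$. Because $S_0=\sum_{j\ge1}S_j$ and $S_0'=\sum_{j\ge1}S_j'$,

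$$\sum_{j=1}^b(S_j-\hat S_j)=(S_0-\hat S_0)+(\hat S_0-S_0')-\sum_{j=1}^b(\hat S_j-S_j').$$

Both $\hat S_j$ and $S_j'$ are sums of draws from $\mu$, which is carried by $2K$. Their noisy versions are within $2bm\sigma D$ in $L_2$, since each is within $bm\sigma D$ of $S_j+\sigma Z_j$. So (3.9) applies to their difference, with $bm$ in place of $m$ and with the exponent of the *submodel*. Lemma 3.3 now gives

$$x_m\le C\log(2bm)\Big[x_{bm}+b\big((bm)^{-A}n^{-r_K}+Dn^{-r^*}\big)\Big]. \tag{3.11}$$

*Step 4: Case* (a). Fix $0<\eta<A/2$ with $2\eta(s-r)/(A+B)\le r^*-t$. Define $k_0=0$ and $k_{j+1}=\min(k_j+1+\lfloor\eta k_j\rfloor,\log_2M)$, stopping at the index $J$ with $k_J=\log_2M$. Put $m_j=2^{k_j}$, so that $m_{j+1}/m_j\le2m_j^\eta$.

The $k_j$ grow geometrically, except possibly at the last step. Hence $j\lesssim\log(2+k_j)$, and

$$\prod_{i=1}^jC\log(2m_i)\le\exp\big(C'\log^2(2+k_j)\big)\lesssim m_j^\eta.$$

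Iterating (3.11) along the $m_j$ and using (3.10), we find

$$x_1\lesssim\sum_{j=1}^Jm_j^{2\eta}\big(m_j^{-A}n^{-r_K}+Dn^{-r^*}\big)+M^\eta x_M\lesssim n^{-r_K}+Dn^{-t},$$

since the $m_j$ are distinct powers of 2. Under $\Pi_1$ we have $\|S\|>\rho'$ and $\|\hat S\|\le\rho$. Thus $\rho'<\rho+\mathrm E\|\Delta_1\|\le\rho+c_0x_1$, which contradicts (a).

*Step 5: Case* (b). Under $\Pi_m$ we have $S=\Delta_m+\hat S$ and $\|\hat S\|\le m\rho$. Apply Lemma 3.3 to the $m$ independent terms of $S$. Together with (3.10) this gives, for every $m\le M$,

$$\rho'\lesssim\log(2m)\,N_m(S)\lesssim\log n\,\big(m^{-A}n^{-r}+m^{1-1/q}\rho+Dn^{-r^*}\big).$$

The choice $m=\min\big(M,\lceil(n^{-r}/\rho)^{1/(A+1-1/q)}\rceil\big)$ contradicts (b). □

## 4. Density estimation.

Let $X_1,\dots,X_n$ be independent with a density $f$, bounded by a known constant $\bar\sigma^2$. Identify the $L_2$-space of the dominating measure with $\ell_2$ through an orthonormal basis, and let $\theta\in\Theta$ be the sequence of coefficients of $f$. The assumptions on $\Theta$ and its submodels are unchanged. In particular, $R_n$ is still the risk in the sequence model.

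THEOREM 4.1. *The assertion of Theorem* 3.1 *holds in this model, uniformly over the densities $f\le\bar\sigma^2$ with coefficients in $\Theta$. The constant $C$ now also depends on $\bar\sigma$.*

The second-order $U$-statistic of [23] is replaced here by a sum of $U$-statistics of higher order. The device of approximating by a polynomial and estimating the polynomial without bias is familiar from [14].

LEMMA 4.1. *Let $\phi$ be a test based on the projection $\Pi_VX^{(n')}$ onto a finite-dimensional space $V$, and let $\delta>0$. Let $\xi_1,\xi_2,\dots$ be i.i.d. in $V$, with $\mathrm E\xi_1=\Pi_V\theta$ and $\mathrm E\langle\xi_1,h\rangle^2\le\bar\sigma^2|h|^2$ for all $h\in V$. Let $N$ be an independent Poisson variable with mean $\lambda=\bar\sigma^2n'$. There is a test $\tilde\phi$ based on $\xi_1,\dots,\xi_N$ such that, for all $\theta\in\Theta$ and all such laws of $\xi_1$,*

$$\mathrm E\tilde\phi\le8\,\mathrm E_\theta\phi+\delta,\qquad\mathrm E(1-\tilde\phi)\le8\,\mathrm E_\theta(1-\phi)+\delta.$$

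PROOF. Polynomials on $V$ are dense in $L_4(P_0)$, and the likelihood ratios $dP_\theta/dP_0$, for $\theta\in\Theta$, are bounded in $L_2(P_0)$. So there is a polynomial $F$ with $\mathrm E_\theta(F-\phi)^2\le\delta/8$ for all $\theta\in\Theta$. The function $G(x)=\mathrm E_xF$ is a polynomial on $V$. With $\partial_\xi$ the derivative in the direction $\xi$, put

$$U(G)=\Big[\prod_{i=1}^N(1+\lambda^{-1}\partial_{\xi_i})\,G\Big](0).$$

Writing $x=\Pi_V\theta$, we have

$$\mathrm EU(G)^2=\sum_{k\ge0}\frac1{k!\,\lambda^k}\mathrm E\big(\partial_{\xi_1}\cdots\partial_{\xi_k}G(x)\big)^2. \tag{4.1}$$

This is the second moment formula for Poisson $U$-statistics (cf. [22]). To verify it, evaluate the corresponding bilinear forms at $e^{\langle h,\cdot\rangle}$ and $e^{\langle h',\cdot\rangle}$. Both equal $\exp(\langle h+h',x\rangle+\lambda^{-1}\mathrm E\langle h,\xi_1\rangle\langle h',\xi_1\rangle)$. Comparing coefficients in $h$ and $h'$ gives the identity for polynomials.

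The second moment matrix of $\xi_1\otimes\dots\otimes\xi_k$ is at most $\bar\sigma^{2k}$ times the identity. Hence (4.1) is at most

$$\sum_{k\ge0}\frac{|\nabla^kG(x)|^2}{k!\,(n')^k}=\mathrm E_\theta F^2,$$

where tensors carry the Hilbert–Schmidt norm and the equality is the Hermite expansion of $F$ under $P_\theta$.

Let $\tilde\phi=1\{U(G)\ge1/2\}$. By Markov's inequality, $\mathrm E\tilde\phi\le4\mathrm E_\theta F^2\le8\mathrm E_\theta\phi+\delta$. The same argument applies to $1-F$, because $U(1-G)=1-U(G)$. □

PROOF OF THEOREM 4.1. For a finite-dimensional space $V$ with orthonormal basis $(e_k)$, put $\xi_i=\sum_ke_k(X_i)e_k$. Then $\mathrm E\xi_i=\Pi_V\theta$ and $\mathrm E\langle\xi_i,h\rangle^2=\int h^2f\le\bar\sigma^2|h|^2$.

Take $n'=n/(2\bar\sigma^2)$. Lemma 4.1 converts the tests of Proposition 3.1 into tests with error probabilities at most $17\delta$, all based on one sample of Poisson size $N$ with mean $n/2$. The proof of Theorem 3.1 now applies. On the event $N>n$, whose probability tends to 0, we report $\Theta$. □

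## 5. Random regression.

Let $(X_i,Y_i)$, for $i=1,\dots,n$, be i.i.d., with the law $P_X$ of $X_i$ known and $\mathrm E(Y_i^2\mid X_i)\le\bar\sigma^2$. Identify $L_2(P_X)$ with $\ell_2$, and let $\theta\in\Theta$ represent the regression function $\mathrm E(Y_i\mid X_i=\cdot)$. The conditional law of the errors is otherwise unrestricted.

THEOREM 5.1. *The assertion of Theorem* 3.1 *holds in this model, uniformly over all such distributions, with $C$ depending also on $\bar\sigma$.*

PROOF. Put $\xi_i=Y_i\sum_ke_k(X_i)e_k$. Then $\mathrm E\xi_i=\Pi_V\theta$ and $\mathrm E\langle\xi_i,h\rangle^2=\mathrm EY_i^2h(X_i)^2\le\bar\sigma^2|h|^2$. Continue as in the proof of Theorem 4.1. □

## 6. Lower bounds.

We return to the sequence model, drop the assumptions (1.2) and (1.3), and take $\alpha<1/2$. All bounds concern the point 0, which belongs to every regular submodel.

We say that *the diameter at 0 is at least of order $\rho_n$* if for every $\eta>0$ there is $c>0$ such that all sets satisfying (1.1) have

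$$\liminf_{n\to\infty}P_0\big(\operatorname{diam}(\hat C_n)\ge c\rho_n\big)\ge1-2\alpha-\eta.$$

The following lemma combines the testing bound of [23] with Ingster's second moment method [10].

LEMMA 6.1. *Let $\pi_n$ be priors on $\{\theta\in\Theta:\|\theta\|\ge\rho_n\}$ such that $\limsup_n\iint e^{n\langle\theta,\theta'\rangle}\,d\pi_n(\theta)\,d\pi_n(\theta')\le1+\eta^2$. Then all sets satisfying* (1.1) *have $\liminf_nP_0(\operatorname{diam}(\hat C_n)\ge\rho_n)\ge1-2\alpha-\eta$.*

PROOF. The double integral is 1 plus the chi-square divergence of the mixture from $P_0$. So the total variation distance between the two is at most $\eta+o(1)$. Under the mixture, $\hat C_n$ contains a point with $\|\theta\|\ge\rho_n$ with probability at least $1-\alpha-o(1)$. Under $P_0$ it contains both such a point and 0 with probability at least $1-2\alpha-\eta-o(1)$. □

COROLLARY 6.1. *Let $\Theta$ be a body of type $p$ and let the loss have cotype $q$. Suppose that $R_n(\Theta)=n^{-r+o(1)}$ and $\omega(n^{-1/2})=n^{-s+o(1)}$, where $r>(1-p/q)/2$. Then honest confidence sets with diameter $O_{P_0}(n^{-t})$ exist for some $t>r$ if and only if $s>r$.*

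PROOF. Apply Lemma 6.1 to point masses at $\tau\theta_n$, with $\tau$ a small constant and $\theta_n$ nearly attaining $\omega(n^{-1/2})$. This shows that the diameter at 0 is at least of order $\omega(n^{-1/2})$, so that $t\le s$.

Conversely, let $s>r$. We have $s\le1/2$, because $\omega$ is concave and not identically zero. Conditions (1.2) and (1.3) hold with slightly smaller exponents, for which $r^*$ still exceeds $r$ by continuity. Apply Theorem 3.1 with $K=\{0\}$. □

The two remaining results use one construction. Write $\ell_2=\bigoplus_{j\ge1}H_j$. Here $H_j$ is either $\mathbb R^{d_j}$ with its $\ell_a$-norms $|\cdot|_a$, or the space of $d_j\times d_j$ matrices with its Schatten norms $|\cdot|_a$. Let

$$\Theta=\Big\{x:\sum_j4^j|x_j|_p^2\le1\Big\}.$$

This is a body of type $p$, since $\ell_2$-sums preserve type and cotype.

Put $\gamma=(1-p/q)/2$. Suppose that numbers $n_j$ are such that the standard normal vector $Z_j$ of $H_j$ satisfies $\mathrm E|Z_j|_\infty\lesssim2^{-j}\sqrt{n_j}$. Consider three estimators of the block $\theta_j$: zero, the point of $\{|x|_p\le2^{-j}\}$ closest to the observed block in $|\cdot|_\infty$, and the observed block itself. Since $|x|_q\le|x|_p^{p/q}|x|_\infty^{1-p/q}$, their risks in $|\cdot|_q$ are bounded by multiples of

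$$2^{-j},\qquad2^{-j}(n_j/n)^\gamma,\qquad2^{-j}d_j^{1/q}(n_j/n)^{1/2}, \tag{6.1}$$

respectively. Estimating all sufficiently remote blocks by zero keeps the estimator in the span of $\Theta$, at an arbitrarily small cost. Let $j(n)$ be the least $j$ with $n_j\ge n$.

THEOREM 6.1. *Let $\mathbb B$ be an infinite-dimensional Banach space, and let $q\in[2,\infty]$ be the infimum of its cotypes, with $q=\infty$ if it has none. Let $1\le p\le2$ and $0<r<(1-p/q)/2$. There are a body $\Theta$ of type $p$ and a linear map $J$ from its span into $\mathbb B$ such that, for the loss $\|Jx\|_{\mathbb B}$,*

$$R_n(\Theta)=O(n^{-r}),\qquad\omega(n^{-1/2})=O(n^{-1/2}\log n),$$

*and the diameter at 0 is at least of order $n^{-r}$.*

PROOF. Use vector blocks, with $n_j=2^{j/r}$ and $d_j=\lceil\exp(2\cdot4^{-j}n_j)\rceil$. Note that $4^{-j}n_j\to\infty$ and $\mathrm E|Z_j|_\infty\lesssim\sqrt{\log d_j}\lesssim2^{-j}\sqrt{n_j}$.

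By the Maurey–Pisier theorem [18], $\mathbb B$ contains 2-isomorphic copies of $\ell_q^d$ for every $d$. So there are linear maps $J_j:H_j\to\mathbb B$ with $|x|_q\le\|J_jx\|_{\mathbb B}\le2|x|_q$. Put $Jx=\sum_jJ_jx_j$. Then $\omega(\delta)\le2\sum_j\min(\delta,2^{-j})$, which gives the bound on the modulus. By (6.1), and because $\gamma>r$,

$$R_n(\Theta)\lesssim\sum_jn_j^{-r}\min\{1,(n_j/n)^\gamma\}\lesssim n^{-r}.$$

For $j=j(n)$, let $\pi_n$ be uniform on the $d_j$ coordinate vectors of $H_j$, multiplied by $2^{-j}$. Their loss is at least $2^{-j}\ge n^{-r}/2$. The double integral in Lemma 6.1 is at most $1+e^{4^{-j}n_j}/d_j$, which tends to 1. □

THEOREM 6.2. *Let $1\le p\le2\le q<\infty$ and let $r,s$ satisfy* (1.3)*. Suppose that $s=1/2$ or $p=q=2$. There are a body of type $p$ and a loss of cotype $q$ satisfying* (1.2)*, for some $c_0$, such that the diameter at 0 is at least of order $n^{-r^*}$.*

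PROOF. First let $s=1/2$. Then $B=1/2$, and (1.4) becomes

$$r^*-r=A(1-2r^*). \tag{6.2}$$

Use matrix blocks, with $n_j=2^{j/r^*}$ and $d_j=\lceil4^{-j}n_j\rceil\asymp n_j^{1-2r^*}$. Then $\mathrm E|Z_j|_\infty\le2\sqrt{d_j}\lesssim2^{-j}\sqrt{n_j}$. The loss $\|x\|=(\sum_j|x_j|_q^2)^{1/2}$ has cotype $q$ and is at most $|x|$, which gives the bound on $\omega$.

Put $n_j'=n_jd_j^{2/p}$, which is of the order of an increasing geometric sequence. By (6.2) we have $2^{-j}d_j^{1/q-1/p}\asymp(n_j')^{-r}$. The last two bounds in (6.1) give

$$R_n(\Theta)\lesssim\sum_j(n_j')^{-r}\min\{(n_j'/n)^\gamma,(n_j'/n)^{1/2}\}\lesssim n^{-r},$$

since $\gamma<r<1/2$.

For $j=j(n)$ and $0<\tau<1$, let $\pi_n$ be the law of $\tau2^{-j}yz^T/d_j$, where $y,z$ are independent vectors of random signs. This matrix has rank one, lies in $\Theta$ and has loss $\tau2^{-j}\ge\tau n^{-r^*}/2$. Let $y',z'$ be independent copies of $y,z$, and put $a=n\tau^24^{-j}/d_j\le\tau^2$. The variables $U=\langle y,y'\rangle/\sqrt{d_j}$ and $U'=\langle z,z'\rangle/\sqrt{d_j}$ are independent and sub-Gaussian with parameter 1. The double integral in Lemma 6.1 is therefore

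$$\mathrm Ee^{aUU'}\le\mathrm Ee^{a^2U^2/2}\le(1-\tau^4)^{-1/2},$$

which is close to 1 for small $\tau$.

Next let $p=q=2$. Define $\beta>0$ by $2\beta/(2\beta+1)=r/s$, so that $r^*=4\beta s/(4\beta+1)$. Take

$$\Theta=\Big\{x:\sum_ii^{2\beta}x_i^2\le1\Big\},\qquad\|x\|^2=\sum_ii^{2\beta(1-2s)}x_i^2.$$

Hölder's inequality gives (2.1), and truncating the observation at $n^{1/(2\beta+1)}$ gives $R_n(\Theta)\lesssim n^{-r}$.

Let $k=\lceil n^{2/(4\beta+1)}\rceil$. Under $\pi_n$ let the coordinates $k<i\le2k$ equal $\pm\tau(2k)^{-\beta}k^{-1/2}$, with independent signs, and let the others be zero. These vectors lie in $\Theta$ and have loss of order $\tau k^{-2\beta s}\asymp\tau n^{-r^*}$. The double integral is $\cosh^k(n\tau^2(2k)^{-2\beta}/k)\le e^{\tau^4/2}$, and Lemma 6.1 applies again. □
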